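\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\fB}{\mathfrak B}
\newcommand{\sL}{\mathsf L}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ip}[1]{(\!(#1)\!)}
\newcommand{\Cc}{C_{\mathrm c}^\infty}
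\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\title[Maximizers of the mean dissipation for 3D NSE]{Universality of the maximizers of the mean energy dissipation rate for three-dimensional Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which flows attain the optimal upper bound on the mean energy dissipation rate for the three-dimensional Navier-Stokes equations with a steady force and no-slip boundary conditions. We prove that, in every bounded domain, this maximization problem contains every problem of ergodic optimization for a smooth flow on a closed manifold, up to an arbitrarily small error. For a suitable smooth force, the given flow is reproduced on an invariant manifold, the mean dissipation there reproduces the mean of the given observable, and every Leray-Hopf weak solution not attracted to this manifold dissipates strictly less. In particular, the most dissipative state can be a hyperbolic strange attractor. The unique maximizer can also be quasi-periodic, with any number of frequencies. In that case the optimal bound is neither attained nor approached by steady or time-periodic solutions.
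\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among the mean quantities of the statistical theory of turbulence, the energy dissipation rate has received the most attention, and rigorous upper bounds for it have a long history \cite{DC,DF}. For a flow $u$ driven by a time-independent force $f$, the total dissipation is balanced by the power input, so the quantity to be bounded is
\[
 \cD(u)=\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_\Omega f\cdot u\,dx\,dt .
\]
Optimal bounds on mean quantities are given by minimax formulas. This was shown by Tobasco, Goluskin and Doering \cite{TGD} for ordinary differential equations, by Rosa and Temam \cite{RT} for the two-dimensional Navier-Stokes equations (NSE), and by Bronzi, Mondaini and Rosa \cite{BMR} for ensemble averages in three dimensions. These formulas give the value of the bound, but do not describe the flows that attain it. Describing them, for physically relevant functionals, is posed as an open problem in \cite[Section 6.3]{BMR}.

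The available evidence points to simple maximizers. If the Stokes flow driven by $f$ also solves the NSE, as for Kolmogorov flow, then it maximizes $\cD$ (see Lemma \ref{lem:diss}). Computations single out steady states for the Kuramoto-Sivashinsky equation \cite{GF} and for convection \cite{WGD}, and a periodic orbit for an observable of the Lorenz system \cite{TGD}. For expanding maps, the maximizing measure of a generic Lipschitz observable is periodic \cite{Con,Jen}.

We prove that no such description holds in general. Fix a bounded domain $\Omega\subset\RR^3$, the viscosity, and a ball $\omega\subset\Omega$. Let $X$ be any vector field on a closed manifold $M$, and let $g$ be any smooth function on $M$ with $|g|\le1$. Theorem \ref{thm:main} gives a smooth steady force supported in $\omega$ and an attracting invariant manifold $\cM\cong M$ on which the dynamics is arbitrarily close to that of $X$, up to a change of the unit of time. Moreover, for some constants $d_0$ and $d_1>0$,
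\begin{equation}\label{intro}
\begin{aligned}
 \cD(u)&\approx d_0+d_1\,(\text{time average of }g)&&\text{on }\cM,\\
 \cD(u)&\le d_0-2d_1&&\text{if $u$ is not attracted to }\cM .
\end{aligned}
\end{equation}
The second line holds for all Leray-Hopf weak solutions, with no assumption on their size or regularity. Thus, the global maximization of the dissipation is the ergodic optimization problem for $(X,g)$, up to a small error. Taking for $X$ an Anosov flow, we obtain a strange attractor on which every orbit dissipates more than every steady solution. Taking linear flows on tori, we obtain forces for which steady and time-periodic solutions stay strictly below the optimal bound.

The realization of prescribed dynamics on invariant manifolds of parabolic equations goes back to Pol\'a\v cik \cite{Pol}. Vakulenko \cite{Vak1,Vak2} carried it out for fluids coupled to a temperature field, and Torres de Lizaur \cite{TdL} for the Euler equations on high-dimensional manifolds. From these works we borrow the passage through quadratic systems. Horseshoes for the NSE on tori were recently obtained in \cite{Chaos}. Such results are local in phase space. Here the invariant manifold is a tool, and the main point is the global comparison \eqref{intro}.

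We write $u=U+v$ and $v=\eps w$, for a rapidly oscillating steady field $U$. With $\av{\cdot}$ denoting time averages, the argument can be summarized, informally, as
\begin{align*}
 \cD(u)&\lesssim d_0+\av{2b(U,U,v)-\|\nabla v\|_{L^2}^2}&&\text{\scriptsize(energy inequality)}\\
 &\approx d_0+\eps^2\av{2L\,\tilde\ell(w)-\|\nabla w\|_{L^2}^2}&&\text{\scriptsize(small-scale waves)}\\
 &\approx d_0+2L\eps^2\av{\ell(y)}&&\text{\scriptsize(slow dynamics)}\\
 &\approx d_0+2L\eps^2\av{g}&&\text{\scriptsize(quadratic model).}
\end{align*}
Here $b$ is the usual trilinear form, $L$ is large, $\tilde\ell$ and $\ell$ are linear functionals, and $y$ solves a quadratic system of our choice. The negative term in the second line forces any competitor to spend most of its time near $U$, where it is regular and follows that system.

Two constructions are needed. The first prescribes the linearization at $U$. It uses the anisotropic kinetic alpha effect of Frisch, She and Sulem \cite{FSS} to produce arbitrary stresses linear in the velocity. It then uses large skew-symmetric terms, in the spirit of \cite{CKRZ}, to impose a constraint under which these local stresses act as operators of finite rank. The second construction prescribes the linear part of the power input, by one step of the type used in convex integration \cite{DLS}.

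Section \ref{sec:setting} fixes the setting, and Section \ref{sec:back} recalls the results we use from dynamical systems. Section \ref{sec:prelim} contains the constructions. The main theorem and its corollaries are proved in Section \ref{sec:main}, and Section \ref{sec:conc} discusses their scope.

\section{Mathematical setting}\label{sec:setting}

\subsection{The three-dimensional Navier-Stokes equations}

Let $\Omega\subset\RR^3$ be a bounded domain, with no regularity assumed on its boundary. We consider
\[
 \partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0 .
\]
The spaces $H$ and $V$ are the closures of the divergence-free fields of $\Cc(\Omega)^3$ in $L^2$ and in $H^1_0$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the product and norm of $L^2$, and $|\cdot|_p$ for the norm of $L^p$. We set $\ip{u,v}=(\nabla u,\nabla v)$ and $\|u\|=|\nabla u|$. The Stokes operator is $A$, and
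\[
 \av{B(u,v),w}_{V',V}=b(u,v,w)=\int(u\cdot\nabla)v\cdot w=-b(u,w,v).
\]
The embedding $V\subset L^4$ is compact, and $B$ is bounded from $L^4\times L^4$ to $V'$. We also use
\[
 W=D(A^{3/8}),\qquad W_-=D(A^{-9/16}).
\]
By interpolation between $L^2$ and $L^6$, we have $W\subset L^4$. All forms are extended bilinearly to complex fields, and $a\odot c=a\otimes c+c\otimes a$.

A \textbf{Leray-Hopf solution} is a weakly continuous $u:[0,\infty)\to H$, in $L^2_{\rm loc}(V)$, which solves the equation in $V'$ and satisfies
\begin{equation}\label{energy}
 \tfrac12|u(t)|^2+\nu\int_{t'}^t\|u\|^2\le\tfrac12|u(t')|^2+\int_{t'}^t(f,u),\qquad t\ge t',
\end{equation}
for $t'=0$ and for almost every $t'>0$. It is bounded in $H$. A solution in $C([t',t''];W)$ satisfies the energy equality and belongs to a Serrin class. Hence it coincides with every Leray-Hopf solution which has the same value at $t'$ and satisfies \eqref{energy} from $t'$ \cite[Theorem V.1.5.1]{Sohr}.

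Two elementary facts about oscillations are used often. First, if $F_K\to0$ weakly-star in $L^\infty$, for instance if $F_K=e^{iKq\cdot x}$ with $q\neq0$, then
\begin{equation}\label{RL}
 \int F_K\,\varphi\,\psi\to0\quad\text{uniformly for $\varphi,\psi$ in compact subsets of }L^2 .
\end{equation}
Second, for a smooth compactly supported amplitude $a(x)$ with $a\cdot q=0$, the field
\[
 \cW_{q,K}[a]=\curl\big(iK^{-1}|q|^{-2}(q\times a)e^{iKq\cdot x}\big)=(a+K^{-1}a')e^{iKq\cdot x}
\]
is divergence-free, with $a'$ independent of $K$.

\subsection{Mean dissipation and stationary statistical solutions}

Let $\av{\cdot}_T$ be the average over $[0,T]$, so that $\cD(u)=\limsup_T\av{(f,u)}_T$. By \eqref{energy},
\begin{equation}\label{visc}
 \av{\nu\|u\|^2}_T\le\av{(f,u)}_T+o(1),\qquad T\to\infty,
\end{equation}
with equality under the energy equality.

A \textbf{Vishik-Fursikov stationary statistical solution} is the law of $u(t)$ under a translation-invariant probability measure on Leray-Hopf solutions. Such laws are Foias-Prodi stationary statistical solutions \cite{FRT}, which form the class used in \cite{BMR}.

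\begin{lemma}\label{lem:diss}
Let $\nu=1$ and $f=-\Delta U+\Div(U\otimes U)+h$, where $U\in\Cc(\Omega)^3$ is divergence-free and $h\in L^2$. If $u=U+v$ is a Leray-Hopf solution, then
\[
 \av{(f,u)}_T\le\|U\|^2+2(h,U)+\av{2b(U,U,v)+2(h,v)-\|v\|^2}_T+o(1).
\]
Equality holds if $u$ satisfies the energy equality.
\end{lemma}

\begin{proof}
Expanding $2(f,u)-\|u\|^2$ gives the expression averaged on the right-hand side. Now use \eqref{visc}.
\end{proof}

\section{Background results}\label{sec:back}

\subsection{Normally attracting manifolds}

A compact invariant submanifold without boundary is \textbf{$k$-normally attracting} if the linearized flow contracts its normal bundle at an exponential rate which exceeds $k$ times the absolute value of every tangential rate.

\begin{theorem}[\cite{Fen,HPS}]\label{thm:nhim}
Let $\cT$ be $k$-normally attracting for a smooth vector field $Z$. There are a neighborhood $O$ of $\cT$ and constants $C,c>0$ such that every $Z'$ sufficiently $C^k$-close to $Z$ has an invariant manifold $\cT'$ with the following properties. It is the image of an embedding of $\cT$ which depends continuously on $Z'$, in $C^k$, and is the inclusion for $Z'=Z$. For each orbit $y(t)$ of $Z'$ starting in $O$, there is an orbit $\bar y(t)$ in $\cT'$ with
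\[
 |y(t)-\bar y(t)|\le Ce^{-ct}\dist(y(0),\cT'),\qquad t\ge0 .
\]
\end{theorem}

\subsection{Slow manifolds}

\begin{theorem}[{\cite[Section 6.1]{Henry}}]\label{thm:slow}
Let $\cL$ generate an analytic semigroup on a Hilbert space $\mathcal X_0$, and let $\mathcal X_1\subset\mathcal X_0$ be a fractional power space. Suppose that, for some $\theta<1$ and $\mu>0$,
\[
 \|e^{t\cL}\|_{\mathcal X_1\to\mathcal X_1}\le C_0e^{-\mu t},\qquad \|e^{t\cL}\|_{\mathcal X_0\to\mathcal X_1}\le C_0t^{-\theta}e^{-\mu t}.
\]
Let $(F,G):\RR^n\times\mathcal X_1\to\RR^n\times\mathcal X_0$ be bounded by $C_1$ in $C^{k+1}$. There are $\eps_0$ and $C$, depending only on these constants, such that for $0<\eps<\eps_0$ the system
\[
 y'=\eps F(y,\xi),\qquad \xi'=\cL\xi+\eps G(y,\xi)
\]
has an invariant graph $\xi=\Phi(y)$ with $\|\Phi\|_{C^k}\le C\eps$. Every solution differs from some solution on the graph by at most $Ce^{-\mu t/2}\|\xi(0)-\Phi(y(0))\|_{\mathcal X_1}$.
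\end{theorem}

\subsection{Vector fields on tori}

The next result is needed only for Corollary \ref{cor:qp}.

\begin{theorem}[\cite{Mos,Zeh}]\label{thm:kam}
Let $\beta\in\RR^m$ be Diophantine. There are $k$ and a continuous map $\lambda$, from a $C^k$-neighborhood of the constant field $\beta$ on $\TT^m$ into $\RR^m$, such that $X+\lambda(X)$ is $C^1$-conjugate to $\beta$. Moreover, $\lambda(\beta+b)=-b$ for small constant $b$.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

By translating and rescaling the equations, and shrinking $\omega$, we assume from now on that $\nu=1$ and that $\omega\subset\Omega$ is a ball containing the closure of the prism
\[
 S=\{x_1>0,\ x_2>0,\ x_1+x_2<1,\ 0<x_3<1\}.
\]

\subsection{A quadratic model}

\begin{lemma}\label{lem:model}
Let $X$ be a smooth vector field on a closed manifold $M$. Let $g\in C^\infty(M)$ with $|g|\le1$, and let $k\ge1$ and $\delta>0$. There are a vector field $Z(y)=Z_0+Z_1y+Z_2(y,y)$ on some $\RR^n$, a linear form $\ell$, an open set $\cN$ contained in a ball $B_0$, and $\eta,\delta_0>0$, with the following properties.
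\begin{enumerate}
\item[(a)] The forward orbit of every bounded set is bounded.
\item[(b)] Every compactly supported invariant probability measure $m$ with $m(\cN)=0$ satisfies $\int\ell\,dm\le-4$.
\item[(c)] If $\|Z'-Z\|_{C^{k+2}(B_0)}\le\delta_0$, there is a $C^{k+1}$ embedding $j:M\to\cN$ such that $Z'=j_*(\eta\tilde X)$ on $j(M)$, where $\tilde X$ depends continuously on $Z'$ and
\[
 \|\tilde X-X\|_{C^k}<\delta,\qquad |\ell\circ j-g|<\delta/3 .
\]
The set $j(M)$ is asymptotically stable. Every orbit of $Z'$ starting within $\delta_0$ of $\cN$ stays in $B_0$ and converges exponentially to an orbit in $j(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $M$ in a torus $\TT^m$. Extend $X$ to a field $X_1$ with a strong normal contraction, so that $M$ is $(k+1)$-normally attracting. Choose neighborhoods $O_0\Subset O_1$ of $M$, with $\overline{O_1}$ in the basin of $M$. Extend $g$ to a smooth function $G$ with $G\le-5$ outside $O_0$. Let $X_2$ and $G_2$ be trigonometric polynomials close to $X_1$ in $C^{k+1}$ and to $G$ in $C^0$.

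We use variables $y=(c,r,p,w)\in\mathbb C^m\times\RR^m\times\RR^m\times\RR^l$. To each $w_i$ we assign a product $\Pi_i$ of two variables among $\Rea c_j$, $\operatorname{Im}c_j$, $w_1,\dots,w_{i-1}$. The set
\[
 \cT=\{|c_j|=1,\ r=p=0,\ w_i=\Pi_i\}
\]
is a torus, with coordinates $\theta_j=\arg c_j$. With enough variables $w_i$, there are affine forms $\ell_j(c,w)$ which restrict on $\cT$ to the components of $X_2$, and a linear form $\ell_G(c,w)$ which restricts to $G_2$. Define $Z$ by
\begin{equation}\label{model}
\begin{aligned}
 c_j'&=\big(-r_j+i\eta(\ell_j+p_j)\big)c_j,& r_j'&=-r_j+|c_j|^2-1,\\
 p_j'&=-p_j,& w_i'&=-w_i+\Pi_i .
\end{aligned}
\end{equation}
Set $\ell=\ell_G+(C_G+4)\sum_jr_j$, where $C_G$ bounds $|\ell_G|$ on $\{|c_j|\le1,\ |w_i|\le1\}$.

The pair $(e,r)=(|c_j|^2,r_j)$ solves $e'=-2re$, $r'=-r+e-1$. The function $\mathcal V=(r-1)^2+e$ satisfies $\mathcal V'\le4-\mathcal V$, and the $w_i$ are then bounded one after the other. This proves (a).

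For $\eta=0$, the torus $\cT$ consists of equilibria and is normally attracting to every order. Let $\eta$ be small and $\delta_0\ll\eta$. By Theorem \ref{thm:nhim}, $Z'$ has an invariant torus near $\cT$. In the coordinates $\theta$, the field $\eta^{-1}Z'$ on this torus is $C^{k+1}$-close to $X_1$. A second application of Theorem \ref{thm:nhim} gives $j$ and $\tilde X$. Take
\[
 \cN=\{y:\ \dist(y,\cT)<r_*,\ \theta(y)\in O_0\},
\]
with $r_*$ small and independent of $\eta$. An orbit starting near $\cN$ is shadowed by an orbit on the invariant torus starting in $O_1$, and the latter is attracted to $j(M)$. This proves (c).

For $e>0$ we have $(r^2+e-\log e)'=-2r^2$. So each pair $(e,r)$ converges to $(1,0)$ or to $(0,-1)$. Hence, $m$-almost everywhere, each pair takes one of these values and $p=0$. Solving the last equation of \eqref{model} along complete bounded orbits gives $|w_i|\le1$. If some $c_j$ vanishes, then $\ell\le-4$. Otherwise $|c_j'|=O(\eta)$, and the same formula shows that $y$ is within $O(\eta)$ of $\cT$. In that case, either $y\in\cN$, or $\theta\notin O_0$ and $\ell(y)\le-4$. This proves (b).
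\end{proof}

\subsection{Linear problems and their reduced data}

Let $\mathbb A$ be the space of linear maps from $\RR^3$ to symmetric matrices, and let $\cS=\{s\in\RR^{N\times N}:|s|\le\delta_1\}$. A \textbf{family} is a pair $(E,\alpha)$, where $E$ is a closed subspace of $V$ and $s\mapsto\alpha(s)$ is a continuous map from $\cS$ to the smooth $\mathbb A$-valued functions supported in a fixed compact subset of $\omega$. The associated form is
\[
 a(v,\varphi)=\ip{v,\varphi}-\int(\alpha v):\nabla\varphi .
\]
Adding a multiple of the identity matrix to $\alpha v$ does not change $a$. If $\alpha v=U\odot v$ with $U$ divergence-free, then $a$ is the linearization of the NSE at $U$, which we denote by $a_U$.

Given $h\in V'$ and $z\in\mathbb C$, we consider the problem
\begin{equation}\label{res}
 v\in E,\qquad z(v,\varphi)+a(v,\varphi)=\av{h,\varphi}_{V',V}\quad\forall\varphi\in E .
\end{equation}
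It is Fredholm of index zero. When it is uniquely solvable, we write $v=\cR(z,s)h$. Fix $\gamma>0$. For $\Rea z\ge-\gamma$, the real and imaginary parts of \eqref{res} with $\varphi=\bar v$ give
\begin{equation}\label{largez}
 \|v\|^2+(|z|-2\gamma)|v|^2\le C\big(|\alpha|_\infty|v|+\|h\|_{V'}\big)\|v\| .
\end{equation}

The family is \textbf{split} if \eqref{res} is uniquely solvable for all $s\in\cS$ and all $z$ in
\[
 \Gamma=\{\Rea z\ge-\gamma,\ |z|\ge\gamma/2\}.
\]
We say that families \textbf{converge} to a split family if they are eventually split and their operators $\cR(z,s):V'\to L^4$ converge in norm, uniformly for $|z|=\gamma/2$ and $s\in\cS$.

For a split family, integrate over the circle $|z|=\gamma/2$ to define
\[
 \Pi(s)=\frac1{2\pi i}\oint\cR\,dz,\qquad\Theta(s)=\frac1{2\pi i}\oint z\cR\,dz .
\]
These are the spectral projection onto the eigenvalues near zero and the generator composed with it. Fix a linear map $\cI:\RR^N\to V$ which is isometric into $H$, and let $\cI^*:H\to\RR^N$ be its adjoint. The \textbf{reduced data} are
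\begin{gather*}
 \Xi=\Pi\cI,\qquad C=(\cI^*\Pi\cI)^{-1}\cI^*\Pi,\qquad\sL=C\Theta\Xi,\\
 \sQ(x,x')=-\tfrac12C\big(B(\Xi x,\Xi x')+B(\Xi x',\Xi x)\big).
\end{gather*}
If $\Pi$ has rank $N$, then $\Xi$ parametrizes its range, $\Xi C=\Pi$, and
\begin{equation}\label{eig}
 a(\Xi x,\varphi)=-(\Xi\sL x,\varphi)\quad\forall\varphi\in E .
\end{equation}

\begin{definition}
Given a linear map $\iota:\RR^n\to\RR^N$, a split family is an \textbf{$n$-unfolding} if the following hold for every $s\in\cS$.
\begin{enumerate}
\item[(U1)] $\Pi(s)$ has rank $N$, and $\cI^*\Pi(s)\cI$ is invertible.
\item[(U2)] $|\sL(s)-s|<\delta_1/2$.
\item[(U3)] The vectors $\iota e_k$, $1\le k\le n$, and $\sQ(s)(\iota e_i,\iota e_j)$, $1\le i\le j\le n$, are linearly independent.
\item[(U4)] The maps $R\mapsto C(s)\Div R$ and $R\mapsto\int R:\nabla\Xi(s)(\cdot)$, defined on smooth symmetric tensors compactly supported in $\omega$, are onto $\RR^N$ and $(\RR^N)^*$.
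\end{enumerate}
\end{definition}

Convergence of families implies uniform convergence of $\Pi$ and $\Theta$ as operators from $V'$ to $L^4$. Nearby projections in $H$ have the same rank, and $B$ is bounded from $L^4\times L^4$ to $V'$. So the reduced data converge uniformly on $\cS$. Therefore, \emph{families converging to an $n$-unfolding are eventually $n$-unfoldings.}

\subsection{A constrained problem}

Let $t_1,\dots,t_4$ be the unit vectors in the directions $e_1$, $e_2$, $e_1+e_3$, $e_2+e_3$. From now on,
\[
 E=\{v\in V:\ t_j\cdot(\nabla v)t_j=0\text{ in }S,\ j=1,\dots,4\}.
\]
For $v\in E$, only the entries $(1,2)$ and $(2,1)$ of $\nabla v+\nabla v^{\mathsf T}$ can be nonzero in $S$. It follows that
\[
 \partial_1v_1=\partial_2v_2=0,\qquad\partial_3\partial_2^2v_1=\partial_3\partial_1^2v_2=0\qquad\text{in }S .
\]
Let $I=(0,\frac14)$ and $J=(\frac14,\frac34)$. For $c\in\Cc(I)$ or $c\in\Cc(J)$, the integrals
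\[
 \lambda_1^c(v)=\int c''(x_2)v_1\,dx_2,\qquad\lambda_2^c(v)=\int c''(x_1)v_2\,dx_1
\]
have the same value on almost every segment of $S$ in the relevant direction that covers the support of $c$. They define functionals on $E$ which are bounded in the norm of $H$.

Let $Y_i^I$ and $Y_i^J$ be the subspaces of $E$ representing the functionals $\lambda_i^c$ in the product $\ip{\cdot,\cdot}$, for $c\in\Cc(I)$ and $c\in\Cc(J)$, respectively. They are infinite-dimensional, since $E$ contains fields equal in $S$ to any smooth shear $h(x_2)e_1$ or $h(x_1)e_2$. Put $Y=Y_1^J+Y_2^J$, and
\[
 \fB(u,v)=b(u,v,\cdot)+b(v,u,\cdot).
\]

\begin{lemma}\label{lem:rich}
For every $n$, there are $u_1,\dots,u_n\in Y$ such that the functionals $(u_k,\cdot)$ and $\fB(u_i,u_j)$, $i\le j$, are linearly independent on $Y$.
\end{lemma}

\begin{proof}
By continuity, we may replace $Y$ by its closure $\bar Y$ in $V$.

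For $w\in E$, let $m_w(x_2)$ be the integral of $w\cdot e_2$ over the section of $S$ at height $x_2$. Then $-m_w'(x_2)$ is the integral in $x_3$ of $w\cdot e_2$ at $x_1=1-x_2$. So, if $m_w=0$ on $J$, then $w$ is orthogonal to $Y_2^J$. Fix linearly independent $w_1,\dots,w_n\in Y_2^J$. The functions $m_{w_k}$ are then independent on $J$. Choose $h_i\in\Cc(J)$ with $\int m_{w_k}h_i=\delta_{ik}$, and $h\in\Cc(J)$ equal to one on their supports.

For large $R$ and $1\le i,j,l\le n$, consider the profiles
\[
 \Psi_l=(lR)^{-1}h(x_2)\sin(lRx_2),\qquad\Psi_{ij}=-(jR)^{-1}h_i(x_2)\cos(jRx_2).
\]
Let $\chi_R$ equal one on $S$, vanish at distance $1/R$ from $S$, and satisfy $|\nabla^j\chi_R|_\infty\le C_jR^j$. To a profile $\Psi$ associate $\varpi=\curl(\chi_R\Psi e_3)\in E$. It equals $\Psi'e_1$ in $S$, and $|\varpi|_\infty\le C$, $|\nabla\varpi|_\infty\le CR$. Outside $S$ it is supported in a layer of measure $O(1/R)$.

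Let $\varpi^\perp$ be the component of $\varpi$ orthogonal to $\bar Y$. If $\varphi\in E$ is orthogonal to $\bar Y$, then
\[
 \int_S\nabla\varpi:\nabla\varphi=-\lambda_1^c(\varphi)=0,\qquad c=(1-x_2)\Psi'+\Psi .
\]
So only the layer contributes to $\ip{\varpi^\perp,\varphi}$. Hence $R^{-1/2}\varpi^\perp$ is bounded in $V$ and tends weakly to zero, which gives
\[
 \|\varpi^\perp\|=O(R^{1/2}),\qquad|\varpi^\perp|_4=o(R^{1/2}).
\]
Let $w_l'$ and $p_{ij}$ be the projections onto $\bar Y$ of $\varpi_l$ and $\varpi_{ij}$. Their $L^4$ norms are $o(R^{1/2})$.

The term $b(w_l',w_k,p_{ij})$ is therefore $o(R)$. So is every term of $b(w_k,w_l',p_{ij})$ containing some $\varpi^\perp$, as one sees by placing the derivative on that factor. The layer contributes at most $CR\int_{\rm layer}|w_k|=o(R)$ to the remaining term. Thus
\begin{equation}\label{dual}
 \fB(w_k,w_l')(p_{ij})=\int m_{w_k}\Psi_l''\Psi_{ij}'\,dx_2+o(R)=-\frac{jR}2\delta_{ki}\delta_{lj}+o(R).
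\end{equation}

The functionals $\fB(w_k,w_l)$ and $(w_k,\cdot)$ are independent of $R$ and bounded in $L^4$. We can make them all vanish on $p_{ij}$ by subtracting from it an element of size $o(R^{1/2})$ of a fixed finite-dimensional subspace of $\bar Y$. After this change, \eqref{dual} still holds, and $(w_k',p_{ij})=o(R)$.

Set $u_i=w_i+\epsilon w_i'$, and suppose that $\sum c_{kl}\fB(u_k,u_l)+\sum d_k(u_k,\cdot)=0$ on $\bar Y$, with $c$ symmetric. If $\epsilon$ is small depending on $R$, testing with the $w_k$ gives $|d|\le C|c|$, with $C$ independent of $R$. Testing with $p_{ij}$ and dividing by $\epsilon$ gives
\[
 R|c_{ij}|\le o(R)(|c|+|d|)+C_R\,\epsilon|c| .
\]
Taking $R$ large and then $\epsilon$ small, we obtain $c=0$ and $d=0$.
\end{proof}

\begin{lemma}\label{lem:constr}
For every $n$, there are $N,\gamma,\delta_1,\cI,\iota$ and an $n$-unfolding $(E,\alpha)$.
\end{lemma}

\begin{proof}
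Let $c$ and $\tilde c$ be supported one in $I$, and the other in $I$ or in $J$. Let $m\in\Cc((0,1))$ have integral one. The stress
\[
 \alpha v=\tilde c'(x_1)c''(x_2)m(x_3)\,v_1\;e_1\odot e_2
\]
is supported in $S$. For $v,\varphi\in E$, both $v_1$ and $\partial_2\varphi_1$ are independent of $x_1$ there. Integrating first in $x_1$, we find
\[
 -\int(\alpha v):\nabla\varphi=\lambda_1^c(v)\lambda_2^{\tilde c}(\varphi).
\]
The indices $1$ and $2$ can be exchanged. We call linear combinations of these products \emph{admissible}. Any form on $E$ which differs from $\ip{\cdot,\cdot}$ by an admissible one comes from some $\alpha$.

Take $y_1,\dots,y_N\in Y$ such that $y_i=u_i$ for $i\le n$, and such that the functionals of Lemma \ref{lem:rich} are independent on the span of the $y_i$. Write $y_i=y_i^1+y_i^2$ with $y_i^k\in Y_k^J$. Let $G^k$ be the Gram matrix of $(y_i^k)_i$ in $V$.

Choose $p_1,\dots,p_N\in Y_1^I$ and $p_1',\dots,p_N'\in Y_2^I$ with Gram matrices $\mathrm{Id}+G^2$ and $\mathrm{Id}+G^1$, respectively. We choose the two groups orthogonal in $V$ to each other and to all $y_i^k$. Since $V\subset L^4$ is compact and the spaces $Y_k^I$ are infinite-dimensional, their $L^4$ norms can be taken as small as we please.

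Decompose $v\in E$ as $v=v_\perp+\sum(\xi_ip_i+\xi_i'p_i')$, with $v_\perp$ orthogonal to all $p_i$ and $p_i'$. The coordinates $\xi_i$ and $\xi_i'$ are functionals of the form $\lambda_1^c$ and $\lambda_2^c$, with $c\in\Cc(I)$. Define a symmetric form by
\[
 a_0(v,v)=\Big\|v_\perp-\sum_i(\xi_i'y_i^1+\xi_iy_i^2)\Big\|^2+|\xi-\xi'|^2 .
\]
When this is expanded, the choice of Gram matrices cancels the terms $\xi_i\xi_j$ and $\xi_i'\xi_j'$:
\[
 a_0(v,v)=\|v\|^2-2\sum_i\big(\xi_i'\ip{v,y_i^1}+\xi_i\ip{v,y_i^2}+\xi_i\xi_i'\big)+2\sum_{i,j}\xi_i'\xi_j\ip{y_i^1,y_j^2}.
\]
Thus $a_0-\ip{\cdot,\cdot}$ is admissible. The form $a_0$ is nonnegative, and its kernel $F$ has the basis $\phi_i=y_i+p_i+p_i'$. It defines a self-adjoint operator with compact resolvent in the closure of $E$ in $H$. Let $2\gamma$ be its first positive eigenvalue.

Let $\cI$ map $\RR^N$ isometrically onto $F\subset H$, and put $\iota e_k=\cI^*\phi_k$. Choose linear combinations $\hat\xi_l$ of the $\xi_i$, and $\hat\xi_k'$ of the $\xi_i'$, such that $\hat\xi_l(\cI x)=x_l$ and $\hat\xi_k'(\cI x)=x_k$. Let $\alpha(s)$, affine in $s$, correspond to
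\[
 a_s(v,\varphi)=a_0(v,\varphi)-\sum_{k,l}s_{kl}\,\hat\xi_l(v)\hat\xi_k'(\varphi).
\]
This is a perturbation of size $O(|s|)$ in $H$. For small $\delta_1$ the family is split, (U1) holds, and $\Xi(s)=\cI+O(|s|)$. Taking $\varphi\in F$ in \eqref{eig} gives $\sL(s)=s+O(|s|^2)$, and (U2) follows.

It remains to check (U3) and (U4) at $s=0$, where $\Xi=\cI$ and $C=\cI^*$. As the $L^4$ norms of $p_i,p_i'$ tend to zero, with their $V$ norms fixed,
\[
 (\phi_k,\phi_l)\to(y_k,y_l),\qquad b(\phi_i,\phi_j,\phi_l)\to b(y_i,y_j,y_l).
\]
So (U3) follows from Lemma \ref{lem:rich}. If (U4) failed, some nonzero $\phi\in F$ would be a rigid motion in $\omega$. Then every $\lambda_1^c$ would vanish on $\phi$, so $\xi(\phi)=0$ and $\phi=0$, a contradiction.
\end{proof}

\subsection{Removing the constraint}

\begin{lemma}\label{lem:pen}
If $(E,\alpha)$ is split, then there are families $(V,\alpha_m)$ converging to it.
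\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, with $\{\chi>0\}=S$. For $j=1,\dots,4$, choose a unit vector $n_j\perp t_j$, and put
\[
 \partial^\perp=t_j\partial_{n_j}-n_j\partial_{t_j},\qquad\Phi=-\Lambda_jK_j^{-2}\chi\sin(K_jn_j\cdot x).
\]
Define
\[
 \beta^j_{ikl}=\partial_i^\perp\partial_k^\perp\partial_l^\perp\Phi,\qquad d_j(v,\varphi)=\int\beta^j_{ikl}v_l\,\partial_k\varphi_i ,
\]
with summation over $i,k,l$. The tensor $\beta^j$ is totally symmetric and divergence-free, so $d_j$ is skew-symmetric. One integration by parts gives
\begin{equation}\label{dj}
 d_j(v,\varphi)=-\int(\partial_i^\perp\partial_l^\perp\Phi)\,\partial_k^\perp v_l\,\partial_k\varphi_i,\qquad|d_j(v,\varphi)|\le C\Lambda_j\|v\|\|\varphi\| .
\end{equation}
Moreover,
\[
 \beta^j=\Lambda_jK_j\chi\cos(K_jn_j\cdot x)\,t_j\otimes t_j\otimes t_j+\Lambda_j\Rea\big(e^{iK_jn_j\cdot x}\beta'\big),
\]
where $\beta'$ converges uniformly as $K_j\to\infty$. The first term does not contribute to $d_j(v,\varphi)$ when $\varphi\in E$.

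Fix a dense sequence $(\varphi_i)$ in $E$. Given $m$, take $\Lambda_j=m^{5-j}$, $K_1\ge m^4$ and $K_{j+1}\ge m^4K_j$. By \eqref{RL}, we may take the $K_j$ so large that
\begin{equation}\label{djsmall}
 |d_j(v,\varphi_i)|\le\|v\|/m,\qquad v\in V,\ i\le m .
\end{equation}
Set $\alpha_m=\alpha+\sum_j\beta^j$.

Suppose that $v_m$ solves \eqref{res} for $(V,\alpha_m)$, with $z_m\in\Gamma$, $s_m\to s$, $h_m\rightharpoonup h$ in $V'$, and $|v_m|$ bounded. By skew-symmetry, $\|v_m\|$ is bounded. Along a subsequence, $v_m\to v$ weakly in $V$ and strongly in $L^4$. We claim that, along a further subsequence, either $v=0$ and $|z_m|\to\infty$, or $z_m\to z$ and $v=\cR(z,s)h$.

If $|z_m|/m^4\to\infty$, test with a fixed $\varphi\in V$ and divide by $z_m$. By \eqref{dj}, we get $v=0$. So we may assume $|z_m|\le Cm^4$.

Fix $j$ and $\theta\in\Cc(S)$, and test with $\zeta=K_j^{-1}\Rea\cW_{n_j,K_j}[\theta t_j]$. This field satisfies $\|\zeta\|\le C$ and $|\zeta|_\infty\le C/K_j$. For $i>j$, we have $d_i(v_m,\zeta)=O(\Lambda_i)=o(\Lambda_j)$. For $i<j$, we have $|d_i(v_m,\zeta)|=|d_i(\zeta,v_m)|\le C\Lambda_iK_i/K_j\le C$. All terms not involving some $d_i$ are bounded. Hence $d_j(\zeta,v_m)=o(\Lambda_j)$.

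On the other hand, integrating by parts in the direction $t_j$,
\begin{align*}
 \Lambda_j^{-1}d_j(\zeta,v_m)&=\int\chi\theta\cos^2(K_jn_j\cdot x)\,t_j\cdot(\nabla v_m)t_j+o(1)\\
 &\to-\frac12\int\partial_{t_j}(\chi\theta)\,v\cdot t_j .
\end{align*}
The limit vanishes for all $j$ and $\theta$, so $v\in E$. Testing with the $\varphi_i$ and using \eqref{djsmall} now proves the claim.

The claim excludes sequences with $|v_m|=1$ and $h_m\to0$. So, for large $m$, the family $(V,\alpha_m)$ is split, and its solution operators are uniformly bounded from $V'$ to $H$. The operator $\cR(z,s):V'\to L^4$ is compact and continuous in $(z,s)$. So the claim also gives uniform convergence in norm.
\end{proof}

\subsection{Realization by base flows}

Let $Q\subset\RR^3\setminus\{0\}$ be finite and symmetric. Let $W_q(x)\perp q$, $q\in Q$, be smooth amplitudes with $W_{-q}=\overline{W_q}$. We assume that they are continuous in $s$ and supported in a fixed compact set $\omega_0\subset\omega$. Put $a_qw=W_q\odot w$. For a symmetric matrix $\sigma$, put
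\[
 n(\xi)\sigma=i|\xi|^{-2}P_\xi(\sigma\xi),
\]
where $P_\xi$ is the projection onto $\xi^\perp$. Define
\begin{equation}\label{cell}
 T=\sum_{q_1+q_2+q_3=0}a_{q_3}\,n(q_1+q_2)\,a_{q_2}\,n(q_1)\,a_{q_1},
\end{equation}
and
\[
 U_K=\Delta Y_K,\qquad Y_K=-K^{-4/3}\sum_q|q|^{-2}\cW_{q,K}[W_q].
\]
The field $U_K$ is divergence-free, and
\begin{equation}\label{UK}
\begin{gathered}
 U_K=K^{2/3}\sum_q(W_q+K^{-1}W_q')e^{iKq\cdot x},\\
 U_K=\Div(\nabla Y_K+\nabla Y_K^{\mathsf T}),\qquad|\nabla Y_K|_\infty=O(K^{-1/3}),
\end{gathered}
\end{equation}
where the $W_q'$ are bounded with all their derivatives.

\begin{lemma}\label{lem:hom}
If $(V,T)$ is split, then $(V,U_K\odot\cdot)$ converges to $(V,T)$ as $K\to\infty$.
\end{lemma}

\begin{proof}
Write $\alpha_K=U_K\odot\cdot$. Let $\rho\in\Cc(\RR^3)$ be even, equal to one near the origin, and zero at every nonzero sum of at most three elements of $Q$. For $\Rea z\ge-\gamma$ and $\zeta=z/K^2$, set
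\[
 n_\zeta(\xi)\sigma=i\,\frac{1-\rho(\xi)}{\zeta+|\xi|^2}\,P_\xi(\sigma\xi).
\]
For large $K$, the functions $n_\zeta$ and $\zeta n_\zeta$ are symbols of orders $-1$ and $1$, uniformly in $z$. All estimates below are uniform in $z$ and $s$.

Consider the Fourier multipliers $\rho_K=\rho(D/K)$ and $N=K^{-1}n_\zeta(D/K)$ on $\RR^3$. The field $N\sigma$ is divergence-free, and $(z-\Delta)N\sigma$ is the solenoidal part of $\Div(\sigma-\rho_K\sigma)$. Write $N\sigma=\Div\Psi$, with the antisymmetric potential
\[
 \Psi_{ik}=\Delta^{-1}\big(\partial_k(N\sigma)_i-\partial_i(N\sigma)_k\big).
\]
Put $\tilde N\sigma=\Div(\chi_1\Psi)\in V$, where $\chi_1\in\Cc(\omega)$ equals one near $\omega_0$.

The kernels of these multipliers decay rapidly at distances large compared with $1/K$. So, for $\sigma\in L^2$ supported in $\omega_0$ and $\varphi\in V$,
\begin{equation}\label{param}
 z(\tilde N\sigma,\varphi)+\ip{\tilde N\sigma,\varphi}=-\int(\sigma-\rho_K\sigma):\nabla\varphi+O(K^{-2})|\sigma|\|\varphi\| .
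\end{equation}

By the Mikhlin theorem, $\tilde N\alpha_K$ has norm $O(K^{-1/3})$ in $L^2$ and in $L^4$. It maps $L^2$ into $V$. Thus $v\mapsto w=v+\tilde N\alpha_Kv$ is a bijection of $V$, whose inverse tends to the identity in the operator norm of $L^4$. By \eqref{param} with $\sigma=\alpha_Kv$,
\[
 z(v,\varphi)+a_{U_K}(v,\varphi)=z(w,\varphi)+\ip{w,\varphi}-\int S_Kw:\nabla\varphi+O(K^{-1})|w|\|\varphi\|,
\]
where, since $\tilde N=N$ on $\omega_0$,
\[
 S_Kw=\rho_K\big(\alpha_K-\alpha_KN\alpha_K+\alpha_KN\alpha_KN\alpha_K-\cdots\big)w .
\]

The terms with four or more factors $\alpha_K$ add up to $O(K^{-1/3})|w|$. For the other three, we use that, for a bounded Lipschitz symbol $m$, Plancherel's theorem gives
\[
 \big|m(D/K)(e^{iKq\cdot x}\phi)-e^{iKq\cdot x}m(q)\phi\big|\le K^{-1}\operatorname{Lip}(m)\,|\nabla\phi| .
\]
Apply this to each multiplier in turn, starting from the right. By the choice of $\rho$, only frequencies adding up to zero survive, and we obtain
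\[
 S_Kw=-K^{1/3}\sum_qa_{-q}n_\zeta(q)a_qw+T_\zeta w+O(K^{-1/3})\|w\|\qquad\text{in }L^2 .
\]
Here $T_\zeta$ is \eqref{cell} with $n_\zeta$ in place of $n$. The first sum equals
\[
 \sum_q\frac{i\,q\cdot w}{\zeta+|q|^2}\,W_{-q}\odot W_q .
\]
It vanishes, because the terms $q$ and $-q$ cancel.

So the problem for $w$ is \eqref{res} with coefficient $T_\zeta$, up to an operator of norm $o(1)$ from $V$ to $V'$. The tensors $T_\zeta$ are uniformly bounded. By \eqref{largez}, the problem is uniformly solvable for large $|z|$. On bounded subsets of $\Gamma$, we have $T_\zeta\to T$ uniformly, so the solution operators converge in norm from $V'$ to $V$. Returning from $w$ to $v$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:base}
For every $n$ and every $r_0>0$, there is an $n$-unfolding $(V,U(s)\odot\cdot)$ in which $U(s)$ is divergence-free and $U(s)=\Div R(s)$, for a smooth symmetric tensor $R(s)$ compactly supported in $\omega$ with $|R(s)|_\infty\le r_0$.
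\end{proposition}

\begin{proof}
Lemmas \ref{lem:constr} and \ref{lem:pen} give an $n$-unfolding $(V,\alpha)$. By Lemma \ref{lem:hom} and \eqref{UK}, it suffices to find amplitudes for which $Tw=\alpha w$ modulo multiples of the identity.

For constant amplitudes, \eqref{cell} is the mean in $y$ of $W\odot\mathsf N(W\odot\mathsf N(W\odot w))$, where $W=\sum W_qe^{iq\cdot y}$ and $\mathsf N\sigma$ is the periodic Stokes flow with force $\Div\sigma$. Take the triad of waves
\[
 W=(-\partial_2\psi,\partial_1\psi,0),\qquad\psi=2\cos y_1+2\cos y_2+2\sin(y_1+y_2).
\]
For $w=e_1$, the flow $\mathsf N(W\odot w)$ has stream function $-2\sin y_1+\cos(y_1+y_2)$. At the frequencies of $\psi$, the next flow has stream function $-\cos y_1-\cos y_2$. Hence $Te_1=-2(e_1\otimes e_1+e_2\otimes e_2)$. The reflection $y_1\leftrightarrow y_2$ reverses $W$, so $Te_2=-Te_1$. Also $Te_3=0$. Thus
\[
 Tw=2(w_2-w_1)(\mathrm{Id}-e_3\otimes e_3).
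\]
After rotations, and modulo the identity, we obtain a nonzero multiple of each tensor $w\mapsto(a\cdot w)\,n\otimes n$ with $a\perp n$.

These tensors, together with the tensors $w\mapsto(a\cdot w)\mathrm{Id}$, span $\mathbb A$. Indeed, let a trilinear form $\mathsf Z$, symmetric in its first two arguments, annihilate them all. The quadratic map $n\mapsto\mathsf Z(n,n,\cdot)$ is parallel to $n$, so it equals $(c\cdot n)n$ for some vector $c$. Then $c=\sum_i\mathsf Z(e_i,e_i,\cdot)=0$, and $\mathsf Z=0$.

So $\alpha(s)$ is, modulo the identity, a finite combination of the tensors of rotated triads, with coefficients in $\Cc(\omega)$ which are continuous in $s$. Multiply the frequencies of the $l$-th triad by $100^l$. Then every triple of frequencies with sum zero consists of the three waves of one triad. In each triad, multiply two of the waves by a cutoff equal to one on the support of $\alpha$, and the third by a suitable multiple of the required coefficient. This gives the desired $T$.
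\end{proof}

\subsection{Prescribing the power input}

The next lemma shows that additional small-scale waves can replace the term $b(U,U,v)$ in Lemma \ref{lem:diss} by a prescribed functional, up to terms whose time averages are small.

\begin{lemma}\label{lem:probe}
There is $r_0>0$ with the following property. Let $R_0,R_1$ be smooth symmetric tensors compactly supported in $\omega$. Suppose that $|R_0|_\infty\le r_0$ and that $U_0=\Div R_0$ is divergence-free. Then there are divergence-free fields $P_K,\zeta_K\in\Cc(\omega)^3$ such that, as $K\to\infty$:
\begin{enumerate}
\item[(a)] $P_K\to0$ weakly-star in $L^\infty$, $|\zeta_K|_\infty\to0$, and
\[
 \limsup|P_K|_\infty^2\le C\big(1+|U_0|_\infty^2+|R_1|_\infty\big);
\]
\item[(b)] with $U=U_0+P_K$,
\[
 \sup_{\|v\|\le1}\Big|b(U,U,v)+\int R_1:\nabla v-a_U(v,\zeta_K)\Big|\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that two quadratic forms on $\RR^3$ satisfy $X_1(t)+X_2(n)=0$ for every orthonormal pair $(t,n)$. Then $X_2$ is constant on every great circle, so $X_2=-X_1$ is a multiple of $|\cdot|^2$. Therefore the pairs $(t\otimes t,n\otimes n)$ span all pairs of symmetric matrices with equal traces.

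Choose a finite spanning set of orthonormal pairs $(t_j,n_j)$, consisting of all ordered pairs from finitely many frames. Equal weights give a multiple of $(\mathrm{Id},\mathrm{Id})$. Using a linear right inverse, we find $r_0>0$ and smooth positive functions $\Gamma_j$, defined for traceless $R$ with $|R|\le2r_0$, such that
\[
 \sum_j\Gamma_j(R)^2\,t_j\otimes t_j=\mathrm{Id}+R,\qquad\sum_j\Gamma_j(R)^2\,n_j\otimes n_j=\mathrm{Id}.
\]

Take $\kappa=r_0^{-1}(1+|U_0|_\infty^2+|R_1|_\infty)$, and let $R$ be the traceless part of $R_0+\kappa^{-1}(R_1-U_0\otimes U_0)$. Let $\chi\in\Cc(\omega)$, with $0\le\chi\le1$, equal one on the supports of $R_0$ and $R_1$. Put
\[
 a_j=\kappa^{1/2}\chi\,\Gamma_j(R),\qquad q_j=4^jn_j,\qquad P_K=\sqrt2\sum_j\Rea\cW_{q_j,K}[a_jt_j].
\]
No three of the vectors $\pm q_j$ add up to zero. We have
\[
 U\otimes U=U_0\otimes U_0+\kappa\chi^2\mathrm{Id}+\kappa R+\sum_{q\ne0}\sigma_qe^{iKq\cdot x}+O(K^{-1}).
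\]
The sum is finite, and $\sigma_q=2^{-1/2}a_j\,U_0\odot t_j$ for $q=\pm q_j$. Define
\[
 A_q=n(q)\sigma_q,\qquad\zeta_K=K^{-1}\sum_q\cW_{q,K}[A_q].
\]
Then (a) holds, and $\nabla\zeta_K=\sum_qiA_q\otimes q\,e^{iKq\cdot x}+O(K^{-1})$.

Up to a multiple of the identity, the matrix $\sigma_q+iA_q\otimes q$ annihilates $q$. Integration by parts and \eqref{RL} therefore give
\[
 \ip{v,\zeta_K}=-\int\sum_q\sigma_qe^{iKq\cdot x}:\nabla v+o(1)\|v\| .
\]
In $-\int(U\odot v):\nabla\zeta_K$, the only non-oscillating terms pair the wave $\mp q_j$ of $P_K$ with
\[
 A_{\pm q_j}=\pm i\,2^{-1/2}|q_j|^{-2}a_j(q_j\cdot U_0)t_j .
\]
By \eqref{RL}, this integral equals, up to $o(1)\|v\|$,
\[
 \int\sum_ja_j^2(n_j\cdot U_0)(n_j\cdot v)=\kappa\int U_0\cdot v=-\kappa\int R_0:\nabla v .
\]
Since $b(U,U,v)=-\int(U\otimes U):\nabla v$ and $v$ is divergence-free, we conclude that
\[
 b(U,U,v)-a_U(v,\zeta_K)=-\int\big(U_0\otimes U_0+\kappa R-\kappa R_0\big):\nabla v+o(1)\|v\| .
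\]
By the definition of $R$, this is (b).
\end{proof}

\section{Main result}\label{sec:main}

Given an invariant manifold $\cM\subset H$, we say that a solution is \textbf{asymptotic to} $\cM$ if its difference from some solution lying in $\cM$ tends to zero exponentially in $H$.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\RR^3$ be a bounded domain, let $\omega\subset\Omega$ be open and non-empty, and let $\nu>0$. Let $X$ be a smooth vector field on a closed manifold $M$, and let $g\in C^\infty(M)$ with $|g|\le1$. Let $k\ge1$ and $0<\delta<1/2$.

Then there are a time-independent force $f\in\Cc(\omega)^3$, constants $\tau>0$, $d_1>0$ and $d_0$, a vector field $\tilde X$ with $\|\tilde X-X\|_{C^k}<\delta$, and a $C^k$ embedding $\cJ:M\to W$, such that the following hold for $\cM=\cJ(M)$.
\begin{enumerate}
\item[(i)] For every orbit $x(t)$ of $\tau\tilde X$, the function $\cJ(x(t))$ is a Leray-Hopf solution satisfying the energy equality. The manifold $\cM$ is asymptotically stable in $W$.
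\item[(ii)] Along every such orbit,
\[
 \limsup_{T\to\infty}\big|\av{(f,\cJ(x))}_T-d_0-d_1\av{g(x)}_T\big|\le\delta d_1 .
\]
\item[(iii)] Every Leray-Hopf solution $u$ which is not asymptotic to $\cM$ satisfies
\[
 \cD(u)\le d_0-2d_1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We use the normalization of Section \ref{sec:prelim}. Take $n,Z,\ell,\cN,B_0,\eta,\delta_0$ from Lemma \ref{lem:model}. Take $U(s)$ from Proposition \ref{prop:base}, with $r_0$ as in Lemma \ref{lem:probe}.

The remaining parameters are chosen in the order
\[
 L,\quad R,\quad T_0,\quad R_*,\quad b_0,\quad\eps,\quad K .
\]
Constants denoted by $C$ depend on none of them. Constants in $O(\cdot)$ do not depend on $b_0$, $\eps$ or $K$. We also carry a parameter $b\in\RR^n$, $|b|\le b_0\le1$, for use in Corollary \ref{cor:qp}. For the theorem itself, take $b=0$.

\textbf{Step 1 (choose the base flow):} By (U3), there is a continuous family of linear maps $\pi(s):\RR^N\to\RR^n$ with
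\[
 \pi(s)\iota=\mathrm{Id},\qquad\pi(s)\sQ(s)(\iota y,\iota y)=Z_2(y,y).
\]
Fix $0<\mu<\gamma/2$ such that $\mu|\mathrm{Id}-\iota\pi(s)|\le\delta_1/4$ on $\cS$. For small $\eps$, (U2) and Brouwer's theorem give $s_\eps\in\cS$ with
\[
 \sL(s_\eps)=-\mu\big(\mathrm{Id}-\iota\pi(s_\eps)\big)+\eps\,\iota Z_1\pi(s_\eps).
\]
Put $U_\eps=U(s_\eps)$, $\Xi_\eps=\Xi(s_\eps)\iota$, $C_\eps=\pi(s_\eps)C(s_\eps)$, and
\[
 \cL_\eps=-A-B(U_\eps,\cdot)-B(\cdot,U_\eps).
\]
Then
\begin{gather*}
 C_\eps\Xi_\eps=\mathrm{Id},\qquad\cL_\eps\Xi_\eps=\eps\Xi_\eps Z_1,\qquad C_\eps\cL_\eps=\eps Z_1C_\eps,\\
 -C_\eps B(\Xi_\eps y,\Xi_\eps y)=Z_2(y,y).
\end{gather*}

The operators $\cL_\eps+A$ lie in a compact family of bounded maps from $W$ to $V'$. So the $\cL_\eps$ are uniformly sectorial in $W_-$, and their spectral projections are uniformly bounded there. On $\ker C_\eps$, the spectrum consists of $-\mu$ and of points with real part less than $-\gamma$. Hence the semigroup bounds of Theorem \ref{thm:slow} hold on $\ker C_\eps$, uniformly in $\eps$, for the pair $W\subset W_-$, with rate $\mu/2$ and $\theta=15/16$.

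By (U4) and the compactness of $\cS$, there are symmetric tensors $R_\eps$ and fields $h_\eps^b$, affine in $b$, all bounded in $\Cc(\omega)$, such that
\[
 \tilde\ell(v):=-\int R_\eps:\nabla v\quad\text{satisfies}\quad\tilde\ell(\Xi_\eps y)=\ell(y),\qquad C_\eps h_\eps^b=Z_0+b .
\]
Note that $|\tilde\ell(v)|\le C|v|$.

\textbf{Step 2 (define the force):} Let $L\ge2$ and $\eps L\le1$. Apply Lemma \ref{lem:probe} with $U_0=U_\eps$ and $R_1=\eps LR_\eps$. Set
\[
 U=U_\eps+P_K,\qquad f=-\Delta U+\Div(U\otimes U)+\eps^2h_\eps^b .
\]
For large $K$, we have $|U|_\infty\le C$. With $u=U+\eps w$, the NSE become
\begin{equation}\label{weq}
 w'=\cL_\eps w+\eps\big(h_\eps^b-B(w,w)\big)-B(P_K,w)-B(w,P_K).
\end{equation}
The embeddings $W\subset H$ and $D(A^{9/16})\subset V$ are compact. So, by \eqref{RL}, the last two terms define an operator from $W$ to $W_-$ whose norm tends to zero. We take $K$ so large that this norm is at most $\eps^2$.

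\textbf{Step 3 (estimate the power input):} Define
\[
 d_0=\|U\|^2+2\eps^2(h_\eps^b,U),\qquad d_1=2L\eps^2,\qquad\mathcal P_T=\eps^{-2}\big(\av{(f,u)}_T-d_0\big).
\]
Let $u$ be any Leray-Hopf solution, and put $v=\eps w$. Testing the equation for $v$ with $\zeta_K$ gives
\[
 \av{a_U(v,\zeta_K)}_T=\eps^2(h_\eps^b,\zeta_K)-\av{b(v,v,\zeta_K)}_T+o(1),\qquad T\to\infty .
\]
Here $|b(v,v,\zeta_K)|\le C|\zeta_K|_\infty\|v\|^2$. By Lemma \ref{lem:probe}, there are numbers $\epsilon_K\to0$, independent of $u$ and $b$, such that
\[
 \big|\av{b(U,U,v)}_T-L\eps^2\av{\tilde\ell(w)}_T\big|\le\epsilon_K\big(1+\av{\|w\|^2}_T\big)+o(1).
\]
We insert this in Lemma \ref{lem:diss}. For $\eps$ small and $K$ large, every Leray-Hopf solution satisfies
\begin{equation}\label{upper}
 \mathcal P_T\le2L\av{\tilde\ell(w)}_T-\tfrac12\av{\|w\|^2}_T+1+o(1).
\end{equation}
Under the energy equality, we also have
\begin{equation}\label{lower}
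 \mathcal P_T\ge2L\av{\tilde\ell(w)}_T-\tfrac32\av{\|w\|^2}_T-1+o(1).
\end{equation}

\textbf{Step 4 (slow manifold):} Write $w=\Xi_\eps y+\xi$, with $y=C_\eps w$. Then \eqref{weq} has the form in Theorem \ref{thm:slow}, with $b$ as an additional constant slow variable. On bounded sets, $F$ and $G$ are bounded with all their derivatives, and
\[
 F(y,0)=Z(y)+b+O(\eps).
\]
Cut off $F$ and $G$ outside a large ball of radius $R_*$. Theorem \ref{thm:slow} gives an invariant graph $\xi=\Phi(y)$ with $\Phi=O(\eps)$ in $C^{k+3}$. In the slow time $\eps t$, the vector field on the graph is
\begin{equation}\label{reduced}
 Z'=Z+b+O(\eps)\qquad\text{in }C^{k+2}(B_0),
\end{equation}
and it is continuous in $b$. For small $b_0$ and $\eps$, Lemma \ref{lem:model}(c) applies. Set
\[
 \cJ=U+\eps(\Xi_\eps j+\Phi\circ j),\qquad\tau=\eps\eta .
\]
The attraction properties in Theorem \ref{thm:slow} and Lemma \ref{lem:model}(c), together with weak-strong uniqueness, give (i). They also give the following fact.

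\begin{quote}
$(*)$ Suppose that, at a time from which \eqref{energy} holds, $y$ is within $\delta_0/2$ of $\cN$ and $\|\xi\|_W=O(\eps)$. Then $u$ is asymptotic to $\cM$.
\end{quote}

\textbf{Step 5 (solutions on the manifold):} On $\cM$ we have $|w|\le C$. The energy equality for $w$ gives
\[
 \av{\|w\|^2}_T=\av{b(w,w,U)+\eps(h_\eps^b,w)}_T+o(1).
\]
Since $|U|_\infty\le C$, it follows that $\limsup_T\av{\|w\|^2}_T\le C$. Also, $|\tilde\ell(w)-g(x)|\le\delta/3+O(\eps)$. By \eqref{upper} and \eqref{lower},
\[
 \limsup_{T\to\infty}\Big|\frac{\mathcal P_T}{2L}-\av{g(x)}_T\Big|\le\frac\delta3+O(\eps)+\frac CL .
\]
We fix $L$ with $C/L<\delta/3$. For small $\eps$, this proves (ii).

\textbf{Step 6 (time windows):} Let $R\ge1$, to be fixed in Step 7 in terms of $L$. The orbits of $Z$ starting at the points $C_\eps w$, $\|w\|\le R$, stay in a compact set independent of $\eps$.

There is $T_0>1$ such that each of these orbits either meets $\cN$ at some time in $[1,T_0]$, or has mean of $\ell$ over $[0,T_0]$ less than $-7/2$. Otherwise, the empirical measures of longer and longer orbit segments would accumulate at an invariant measure contradicting Lemma \ref{lem:model}(b). Choose $R_*$ so large that the cutoff is inactive when $y$ is within distance one of this compact set or of $B_0$, and $\|\xi\|_W\le CR+1$.

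Let $u$ be a Leray-Hopf solution which is not asymptotic to $\cM$. Let $t$ be a time from which \eqref{energy} holds, with $\|w(t)\|\le R$. For the solution of the truncated system starting at $w(t)$, variation of constants gives
\[
 \|\xi(t+t')\|_W\le CRe^{-\mu t'/2}+O(\eps).
\]
By Gronwall's inequality in the slow time, $y$ stays within $O(\eps+b_0)$ of the corresponding orbit of $Z$, for $\eps t'\le T_0$. So the cutoff is inactive on this interval. By weak-strong uniqueness, this solution is $w$.

By $(*)$, the orbit of $Z$ cannot meet $\cN$ during $[1,T_0]$. Hence, for small $b_0$ and $\eps$,
\begin{equation}\label{window}
 \mathcal A(t):=\frac\eps{T_0}\int_t^{t+T_0/\eps}\tilde\ell(w)\le-3\qquad\text{for almost every $t$ with }\|w(t)\|\le R .
\end{equation}

\textbf{Step 7 (all other solutions):} Suppose that, for such a solution, $\mathcal P_T>-4L$ along a sequence $T\to\infty$. By \eqref{upper}, we have $\av{\|w\|^2}_T\le CL^2$ along this sequence. So the times in $[0,T]$ with $\|w\|>R$ have density at most $CL^2/R^2$.

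Since $w$ is bounded in $H$,
\[
 \av{\tilde\ell(w)}_T=\av{\mathcal A}_T+o(1),\qquad\av{\mathcal A^2}_T\le CL^2+o(1).
\]
We use \eqref{window} at the times with $\|w\|\le R$, and the Cauchy-Schwarz inequality at the others. This gives
\[
 \av{\tilde\ell(w)}_T\le-3+\frac{CL^2}{R^2}+\frac{CL^2}R+o(1).
\]
Fix $R$, depending on $L$, so that the two middle terms add up to at most $1/2$. Then \eqref{upper} gives $\mathcal P_T\le-5L+1+o(1)$, which is a contradiction since $L\ge2$.

\textbf{Conclusion:} Every solution not asymptotic to $\cM$ has $\limsup_T\mathcal P_T\le-4L$. This is (iii).
\end{proof}

By (ii), every orbit in $\cM$ has mean dissipation at least $d_0-\frac32d_1$. Comparing with (iii), we can locate the global maximizers.

\begin{corollary}\label{cor:max}
For the force of Theorem \ref{thm:main}, the supremum $\cD_{\max}$ of $\cD$ over all Leray-Hopf solutions is attained, and only by solutions asymptotic to $\cM$. It is also the maximum of $\int(f,u)\,d\mu$, and of $\int\nu\|u\|^2d\mu$, over the Vishik-Fursikov stationary statistical solutions. Every maximizing measure is of the form $\cJ_*m$, where $m$ is an invariant measure of $\tilde X$ whose mean of $g$ is within $2\delta$ of the largest possible.
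\end{corollary}

\begin{proof}
A solution asymptotic to $\cM$ has the same value of $\cD$ as an orbit in $\cM$. So $\cD_{\max}$ is the largest mean of $(f,\cJ)$ over the invariant measures of $\tilde X$. It is attained by an ergodic measure, and hence by an orbit.

For a Vishik-Fursikov solution $\mu$, Birkhoff's theorem in trajectory space shows that $\int(f,u)\,d\mu$ is the expectation of $\cD(u)$. If it equals $\cD_{\max}$, then almost every trajectory is asymptotic to $\cM$. By stationarity, $\mu(\cM)=1$, and by weak-strong uniqueness $\mu$ is invariant for the flow on $\cM$. The remaining assertions follow from \eqref{visc} and (ii).
\end{proof}

\begin{corollary}\label{cor:anosov}
For every $m\ge2$, there is $f\in\Cc(\omega)^3$ for which the NSE have an attractor of dimension $2m-1$ carrying a transitive Anosov flow. Every orbit in it has a larger mean dissipation than every Leray-Hopf solution outside its basin, and in particular than every steady solution.
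\end{corollary}

\begin{proof}
Take $g=0$, and let $X$ be the geodesic flow on the unit tangent bundle of a closed hyperbolic manifold of dimension $m$. For small $\delta$, the field $\tilde X$ is a transitive Anosov flow, by structural stability \cite{Ano}. It has no equilibria.
\end{proof}

\begin{corollary}\label{cor:qp}
For every $m\ge2$, there is $f\in\Cc(\omega)^3$ with the following properties. The mean dissipation has a unique maximizer among Vishik-Fursikov stationary statistical solutions, and it is the invariant measure of a quasi-periodic torus with $m$ independent frequencies. Moreover,
\[
 \sup\{\cD(u):\ u\text{ steady or time-periodic}\}<\cD_{\max}\le\max_\mu\int(f,u)\,d\mu ,
\]
where the last maximum, over Foias-Prodi stationary statistical solutions, is the optimal minimax bound of \cite{BMR}.
\end{corollary}

\begin{proof}
Take $M=\TT^m$, $g=0$, a Diophantine constant field $X=\beta$, and $k$ as in Theorem \ref{thm:kam}. In \eqref{model} we may take $\ell_j=\beta_j$ and no variables $w_i$.

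Let $b$ have only $p$-components. Then $Z+b$ has the invariant torus $\{|c_j|=1,\ r=0,\ p=b\}$, on which $\theta'=\eta(\beta+b)$. By \eqref{reduced}, the field $\tilde X_b$ is continuous in $b$ and tends to $\beta+b$ in $C^k$ as $\eps\to0$, uniformly for $|b|\le b_0$. So $\lambda(\tilde X_b)=-b+o(1)$. By Brouwer's theorem, $\lambda(\tilde X_b)=0$ for some $b$.

For this $b$, the flow on $\cM$ is conjugate to a minimal linear flow. It is uniquely ergodic, and it has no equilibria or periodic orbits. So no steady or periodic solution is asymptotic to $\cM$. Now apply Theorem \ref{thm:main} and Corollary \ref{cor:max}.
\end{proof}

\section{Concluding remarks and perspectives}\label{sec:conc}

\subsection{Properties of maximizing measures}

Theorem \ref{thm:main} gives a negative answer to the characterization problem of \cite[Section 6.3]{BMR}, for the dissipation rate and general forces. In any domain, maximizers need not be steady or periodic, and the dimension of their supports is unbounded.

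There is also a practical consequence. Sharpness of a bound is usually tested against steady states or periodic orbits. By Corollary \ref{cor:qp}, this test can fail even when the bound is optimal.

\subsection{Scope of the result}

The forces constructed here are large and oscillate on many scales, and the gap $d_1$ is very small compared with $d_0$. We obtain no estimate in terms of the Grashof number. The theorem says nothing about specific problems such as Couette flow or Rayleigh-B\'enard convection, where steady maximizers remain plausible. We do not know whether the ratio of $\cD_{\max}$ to the largest steady dissipation can be arbitrarily large. The proofs of Proposition \ref{prop:base} and Lemma \ref{lem:probe} both use that space is three-dimensional.

\subsection{Entropy}

The realization of $X$ and $g$ is approximate. So Corollary \ref{cor:anosov} places all maximizers inside a strange attractor, but does not show that a maximizing measure can have positive entropy. This remains open.

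\subsection{Foias-Prodi solutions}

Steps 6 and 7 follow individual trajectories. They identify the maximizers among Leray-Hopf solutions and Vishik-Fursikov stationary statistical solutions. We have not excluded that a Foias-Prodi solution outside this class has a larger mean power input. The strict inequality in Corollary \ref{cor:qp} holds in either case.

\end{document}
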